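\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hmargin=2.5cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathsf{k}}
\newcommand{\Nz}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\wag}{\mathrm{w}}
\DeclareMathOperator{\Simp}{Simp}
\DeclareMathOperator{\Inert}{Inert}

\begin{document}

\title[Classification of graded isomorphisms]{Unital conjugacy and the classification of graded isomorphisms of Leavitt path algebras}
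\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brix, Dor-On, Hazrat and Ruiz lift a unital aligned module shift equivalence to a graded isomorphism of Leavitt path algebras. We prove a uniqueness theorem for such lifts. For finite graphs with no sinks and any field, we attach to each graded isomorphism a unital conjugacy of edge shifts, well defined modulo simple automorphisms, and we show that every unital conjugacy occurs. Over the complex numbers this is a complete isotopy invariant of graded $*$-isomorphisms, and every graded $*$-isomorphism decomposes into Williams moves and unitary changes of basis. Without the involution the decomposition theorem fails over every field, even if moves of any fixed lag are allowed.
\end{abstract}

\maketitle

\section{Introduction}

Williams' theory of subshifts of finite type \cite{Williams} describes maps as well as spaces. Two edge shifts are conjugate exactly when their adjacency matrices are strong shift equivalent, that is, joined by a chain of factorizations $A=RS$, $SR=B$. Moreover, every conjugacy comes from such a chain. A factorization determines its conjugacy only up to permutations of parallel edges. These permutations, taken in all presentations of the shift, generate Nasu's group of simple automorphisms \cite{Nasu}, and Wagoner identified conjugacies modulo this group with homotopy classes of strong shift equivalences (see \cite{Wagoner90,Wagoner99}). Krieger's dimension group retains less information. It determines neither the shift \cite{KR} nor a conjugacy modulo simple automorphisms \cite{KRW}.

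The dimension group of a finite graph $E$ with no sinks is also the graded Grothendieck group of the Leavitt path algebra $L_\K(E)$. Hazrat's Graded Classification Conjecture \cite{Hazrat,HazratDyn} predicted that this pointed ordered module determines $L_\K(E)$ up to graded isomorphism. Ara and Pardo \cite{AP} lifted the pointed isomorphisms that come from strong shift equivalences, and observed that lifts are not unique up to inner automorphisms. Building on \cite{ART}, Brix, Dor-On, Hazrat and Ruiz \cite[Corollary~5.7]{BDHR} lifted those that come from unital aligned module shift equivalences. Recently, Bilich and Dor-On \cite{BD} disproved the conjecture by showing that graded Morita equivalence forces strong shift equivalence. For primitive graphs, the conjecture does hold up to graded homotopy equivalence \cite{Arnone}.

These results address the existence of a graded isomorphism. In this note we classify the isomorphisms themselves. An \emph{isotopy} of graded $*$-isomorphisms of complex Leavitt path algebras is a family $(\varphi_t)_{t\in[0,1]}$ of graded $*$-isomorphisms such that, for each element $a$, the map $t\mapsto\varphi_t(a)$ is a continuous path in a finite-dimensional subspace. The remaining terms are defined in Sections \ref{sec:basics} and \ref{sec:lifting}. Briefly, a conjugacy is \emph{unital} if it preserves the order unit of the dimension group, an \emph{elementary} isomorphism comes from a single factorization, and a \emph{linear} automorphism is a change of basis. The \emph{lag} of an isomorphism is that of an associated aligned module shift equivalence.

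\begin{theorem}\label{thm:main}
Let $E$ and $F$ be finite graphs with no sinks, with two-sided edge shifts $\Sigma_E$ and $\Sigma_F$, and let $\K$ be a field.
\begin{enumerate}[\upshape(1)]
\item Every graded isomorphism $\varphi\colon L_\K(E)\to L_\K(F)$ determines a class $\wag(\varphi)$ of unital conjugacies $\Sigma_E\to\Sigma_F$ modulo simple automorphisms, which induces $K_0^\gr(\varphi)$. The map $\wag$ respects composition. Every class of unital conjugacies is attained by a diagonal-preserving $*$-isomorphism with integer coefficients.

\item For $\K=\Cz$, every graded $*$-isomorphism is a composite of elementary isomorphisms, their inverses, and unitary linear automorphisms. Moreover, $\wag$ induces a bijection
\[
\frac{\{\text{graded $*$-isomorphisms } L_\Cz(E)\to L_\Cz(F)\}}{\text{isotopy}}
\longrightarrow
\frac{\{\text{unital conjugacies }\Sigma_E\to\Sigma_F\}}{\text{simple automorphisms}}.
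\]

\item For every $m\geq1$ there is a primitive graph whose Leavitt path algebra over $\K$ has a graded automorphism that is not a composite of isomorphisms of lag at most $m$ and their inverses. In particular, the decomposition in \textup{(2)} fails without the involution, even if all linear automorphisms are allowed.
\end{enumerate}
\end{theorem}

This strengthens the main result of \cite{BDHR} in two ways (Corollary \ref{cor:aligned}). The lift may be chosen to preserve the diagonal and the involution, independently of the field. Over $\Cz$, the isotopy classes of all $*$-preserving lifts form a torsor under the group of inert automorphisms modulo simple automorphisms. In particular, $K_0^\gr$ does not determine a graded $*$-isomorphism even up to isotopy. We do not know whether the isotopy classification in (2) survives when the involution is dropped, and (3) shows that our proof of it does not.

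The closest earlier work is \cite{BD}, where a strong shift equivalence is extracted from a graded isomorphism by intersecting two filtrations by finite-dimensional algebras. Lemma \ref{lem:triples}(3) is a version of that construction. We show that its outcome is canonical and functorial, and that it is a complete isotopy invariant. The proof that it is canonical is modelled on Wagoner's treatment of Markov partitions \cite{Wagoner90}; see also \cite{Epperlein}. The passage from conjugacies to diagonal-preserving isomorphisms is well known \cite{CR,CHS}, and we include the form of it that we need. The example in (3) uses a variant of Cohn's matrix \cite{Cohn}, in the spirit of the Anick type automorphisms of \cite{KN}. It contrasts with aligned shift equivalence of matrices, which reduces to strong shift equivalence \cite{BDR}.

Section \ref{sec:basics} fixes notation. In Section \ref{sec:triples} we introduce Markov triples in graded algebras and construct $\wag$. In Section \ref{sec:lifting} we lift conjugacies and describe the isomorphisms of lag one. Part (3) of Theorem \ref{thm:main} is proved in Section \ref{sec:lag}, and part (2) in Section \ref{sec:isotopy}.

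\section{Basic definitions}\label{sec:basics}

\subsection{Symbolic dynamics}
Our reference is \cite{LM}. All graphs are finite. A path $e_1\cdots e_n$ satisfies $r(e_j)=s(e_{j+1})$, and $E^n$ is the set of paths of length $n$ in $E$. The entry $A(v,w)$ of the adjacency matrix counts the edges from $v$ to $w$. The graph and its matrix are \emph{essential} if $A$ has no zero row or column. We write $\Sigma_E$ for the space of bi-infinite paths and $\sigma$ for the left shift.

A rectangular matrix $R$ over $\Nz$ is represented by an edge set $\sR$ with $R(v,w)$ edges from $v$ to $w$. The set $\sR\sS$ of composable pairs then represents $RS$. Let $E$ and $F$ be essential graphs with matrices $A=RS$ and $B=SR$. Bijections $E^1\cong\sR\sS$ and $F^1\cong\sS\sR$ preserving source and range define an \emph{elementary conjugacy}
\begin{equation}\label{eq:elem-conj}
\Sigma_E\longrightarrow\Sigma_F,\qquad(\rho_n\eta_n)_{n\in\Zz}\longmapsto(\eta_n\rho_{n+1})_{n\in\Zz}.
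\end{equation}
With the obvious bijections, $(I,A)$ gives the identity and $(A,I)$ gives $\sigma$. By Williams' decomposition theorem \cite[Sections 7.1 and 7.2]{LM}, every conjugacy is a composite of elementary conjugacies and their inverses. The conjugacies for $(R,S)$ and $(S,R)$ compose to $\sigma$. Hence, for every conjugacy $g$, some $\sigma^mg$ with $m\geq0$ is a composite of elementary conjugacies.

A \emph{simple automorphism} of $\Sigma_E$ is one of the form $g^{-1}\pi g$, where $g\colon\Sigma_E\to\Sigma_G$ is a conjugacy, $G$ is essential, and $\pi$ is induced by a permutation of $G^1$ preserving source and range. Let $\Simp(E)$ be the group they generate. Any conjugacy $g\colon\Sigma_E\to\Sigma_F$ carries $\Simp(E)$ onto $\Simp(F)$, so the \emph{classes} $[g]=g\Simp(E)$ form a groupoid. Two graphs with the same adjacency matrix are canonically isomorphic in this groupoid, so we may regard its objects as matrices.

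The class $[R,S]$ of \eqref{eq:elem-conj} does not depend on the bijections. We have the triangle identity
\begin{equation}\label{eq:triangle}
[R_2,R_3R_1]\circ[R_1,R_2R_3]=[R_1R_2,R_3].
\end{equation}
Indeed, the corresponding conjugacies agree when the three graphs have edge sets $\sR_1\sR_2\sR_3$, $\sR_2\sR_3\sR_1$ and $\sR_3\sR_1\sR_2$.

\subsection{Leavitt path algebras}
We follow \cite{AAS}. Thus $e^*f=\delta_{e,f}\,r(e)$ and $v=\sum_{s(e)=v}ee^*$ in the Leavitt path algebra of a graph with no sinks. Edges have degree $1$, and homomorphisms are $\K$-linear. Over $\Cz$ the involution is conjugate linear. It will be convenient to give the vertices multiplicities.

\begin{definition}
A \emph{based graph} $(E,D)$ is an essential graph $E$ with a finite set $D$ and a surjection $r\colon D\to E^0$. Its algebra $L(E,D)$ consists of the $D\times D$ matrices $(a_{ij})$ with $a_{ij}\in r(i)L_\K(E)r(j)$, graded entrywise.
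\end{definition}

For $D=E^0$ this is $L_\K(E)$. Let $DE^n$ be the set of words $\mu=i\mu'$ with $i\in D$, $\mu'\in E^n$ and $r(i)=s(\mu')$, and put $|\mu|=n$. If $\mu=i\mu'$ and $\nu=j\nu'$ have the same range, then $\mu\nu^*$ denotes the matrix whose only nonzero entry is $\mu'\nu'^*$ in position $(i,j)$. These elements span $L(E,D)$, and the elements $\mu\mu^*$ span its \emph{diagonal}. Put
\[
C_n=\operatorname{span}\{\mu\nu^*:|\mu|=|\nu|=n\},\quad X_n=\operatorname{span}\{\mu\nu^*:|\mu|=n+1,\ |\nu|=n\},\quad Y_n=X_n^*,
\]
and $M_n=(C_n,X_n,Y_n)$. We use these symbols for every based graph. The algebra $C_n$ is a product of matrix algebras indexed by $E^0$, and $L(E,D)_0$ is the increasing union of the $C_n$.

Let $\Omega(E,D)$ be the compact space of infinite words $ie_1e_2\cdots$. The algebra $L(E,D)$ acts on the vector space with basis $\Omega(E,D)\times\Zz$: the element $\mu\nu^*$ sends $(\nu\omega,n)$ to $(\mu\omega,n+|\mu|-|\nu|)$ and kills the other basis vectors. This \emph{path representation} is faithful by the graded uniqueness theorem \cite[Theorem~2.2.15]{AAS}, which says that a graded homomorphism killing no vertex is injective. Over $\Cz$ it is a $*$-representation when the basis is declared orthonormal.

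\subsection{The dimension group and graded K-theory}\label{sec:dim}
The dimension group $G_A$ is the direct limit of $\Zz^{E^0}$ under right multiplication by $A$. Its elements are the classes $[a,n]=[aA,n+1]$. Krieger's dimension representation \cite{Krieger,Wagoner99} is a functor $g\mapsto g_*$ from conjugacies to isomorphisms of dimension groups, which sends \eqref{eq:elem-conj} to $[a,n]\mapsto[aR,n]$. The automorphisms with $g_*=\mathrm{id}$ form the \emph{inert} group $\Inert(E)$, which contains $\Simp(E)$.

There are standard identifications \cite{HazratDyn,AP}
\[
K_0^\gr(L(E,D))=K_0(L(E,D)_0)=\varinjlim K_0(C_n)=G_A,
\]
under which the $\Zz[x,x^{-1}]$-action is generated by $\sigma_*$. The order unit is $[d,0]$, where $d_v$ is the number of elements of $D$ with range $v$. A conjugacy $g$ between the shifts of two based graphs is \emph{unital} if $g_*$ preserves the order units. For graphs without a specified $D$ we use the order unit $[(1,\dots,1),0]$.

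\subsection{Graphs with sources}\label{sec:sources}
Let $E$ have no sinks, and let $n\geq|E^0|$. The ranges of the paths of length $n$ are the vertices that can be reached from a cycle. They span an essential subgraph $\overline E$ with the same edge shift and dimension group as $E$. The map $a\mapsto(\mu^*a\nu)_{\mu,\nu\in E^n}$ is a diagonal-preserving graded $*$-isomorphism $L_\K(E)\to L(\overline E,E^n)$ inducing $\sigma_*^n$.

In Theorem \ref{thm:main} we make this identification for both graphs, with the same $n$. Since $\sigma$ commutes with all conjugacies, this changes neither the unital conjugacies nor the maps on $K$-theory. It therefore suffices to work with based graphs.

\section{Markov triples in graded algebras}\label{sec:triples}

Let $L$ be a unital $\Zz$-graded $\K$-algebra. A product of subspaces means the span of the products of their elements.

\begin{definition}
A \emph{Markov triple} $M=(C,X,Y)$ in $L$ consists of a finite-dimensional unital subalgebra $C\subseteq L_0$ and finite-dimensional $C$-subbimodules $X\subseteq L_1$ and $Y\subseteq L_{-1}$ such that
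\[
YX=C\subseteq XY\qquad\text{and}\qquad\bigcup_nX^nY^n=L_0 .
\]
Put $M^{(n)}=(X^nY^n,X^{n+1}Y^n,X^nY^{n+1})$, where $X^0=Y^0=C$, and $M^+=M^{(1)}$. Inclusions and intersections of triples are taken componentwise. An inclusion $M\subseteq M'$ of Markov triples is \emph{elementary} if $M'\subseteq M^+$.
\end{definition}

For example, $M_0$ is a Markov triple in $L(E,D)$, and $M_0^{(n)}=M_n$. In general $C$ need not be semisimple.

\begin{lemma}\label{lem:triples}
Let $M=(C,X,Y)$ and $M'=(C',X',Y')$ be Markov triples in $L$.
\begin{enumerate}[\upshape(1)]
\item The $M^{(n)}$ are an increasing sequence of Markov triples with $(M^{(n)})^+=M^{(n+1)}$, and $M'\subseteq M^{(n)}$ for large $n$.
\item If $M\subseteq M'$, then $X'=XC'$ and $Y'=C'Y$, and multiplication $X\otimes_CC'\to X'$ is bijective.
\item If $M\subseteq M'$, then the $N_j=M^{(j)}\cap M'$ are Markov triples, each inclusion $N_j\subseteq N_{j+1}$ is elementary, and $N_j=M'$ for $j\geq\dim C'$.
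\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertions follow directly from $YX=C\subseteq XY$. Since $1\in XY$, we have $L_1=XL_0$ and $L_{-1}=L_0Y$. Thus the components of the $M^{(n)}$ exhaust $L_0$, $L_1$ and $L_{-1}$, which gives the last assertion.

(2) Write $1=\sum x_iy_i$ with $x_i\in X$ and $y_i\in Y$. Then $x'\mapsto\sum x_i\otimes y_ix'$ is inverse to multiplication. Likewise $y'=\sum(y'x_i)y_i\in C'Y$ for $y'\in Y'$.

(3) Write $N_j=(C'',X'',Y'')$. It contains $M$. So $Y''X''$ is an ideal of $C''$ containing $1$, and $X''Y''$ is a $C''$-bimodule containing $1$. The exhaustion property is inherited from $M$, so $N_j$ is a Markov triple.

By (2), a Markov triple $N\supseteq M$ is determined by its algebra $C_N$, and the algebra of $N^+$ is
\[
XC_NY=\{a\in L_0:YaX\subseteq C_N\}.
\]
Hence $N_j^+=M^{(j+1)}\cap M'^+$, and so $N_{j+1}=N_j^+\cap M'$. This shows that the inclusions are elementary, and that the sequence is constant from its first repetition onwards. By (1), its final value is $M'$.
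\end{proof}

We now attach matrices to these objects. The elements $x_i,y_i$ above form a dual basis, so $X$ is a projective right $C$-module. Let $A_M$ be the matrix of the functor $-\otimes_CX$ on finitely generated projective right $C$-modules. It is indexed by the isomorphism classes of indecomposable projectives, and its $(P,Q)$ entry is the multiplicity of $Q$ in $P\otimes_CX$. It has no zero row since $1\in XY$. It has no zero column since $YX=C$ makes $X$ a generator.

Let $M\subseteq M'$ be elementary. Then $C'X\subseteq XYX=X$, so $X$ is a $C'$--$C$ bimodule. Let $R$ and $S$ be the matrices of $-\otimes_CC'$ and $-\otimes_{C'}X$. We have $RS=A_M$, and $SR=A_{M'}$ by Lemma \ref{lem:triples}(2). We call $(R,S)$ the \emph{matrices of the inclusion}. In $L(E,D)$ we have $A_{M_n}=A$, and the matrices of $M_n\subseteq M_{n+1}$ are $(A,I)$.

\begin{proposition}\label{prop:gamma}
There is a unique way to assign to each pair $M,M'$ of Markov triples in $L$ a class of conjugacies $\gamma(M,M')$ from $A_M$ to $A_{M'}$ such that
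\[
\gamma(M',M'')\circ\gamma(M,M')=\gamma(M,M''),
\]
and such that $\gamma(M,M')=[R,S]$ for every elementary inclusion with matrices $(R,S)$.
\end{proposition}

\begin{proof}
Define $\gamma$ on elementary inclusions as prescribed. The inclusion $M\subseteq M$ has matrices $(I,A_M)$, so it gives the identity. Suppose that $M\subseteq M'\subseteq M''\subseteq M^+$. Let $R_1,R_2,R_3$ be the matrices of $-\otimes_CC'$, $-\otimes_{C'}C''$ and $-\otimes_{C''}X$. By Lemma \ref{lem:triples}(2), the elementary inclusions $M\subseteq M'$, $M'\subseteq M''$ and $M\subseteq M''$ have matrices
\[
(R_1,R_2R_3),\qquad(R_2,R_3R_1),\qquad(R_1R_2,R_3).
\]
In this case the composition rule is \eqref{eq:triangle}.

Now let $M\subseteq M'$ be any inclusion. We claim that every chain of elementary inclusions from $M$ to $M'$ gives the same composite as the chain $(N_j)$ of Lemma \ref{lem:triples}(3). We use induction on $\dim C'-\dim C$, the case $M=M'$ being clear. Let $M\subsetneq N$ be the first nontrivial step of a chain. Then $N\subseteq M^+\cap M'=N_1\subseteq N^+$. By induction, we may replace the rest of the chain by $N\subseteq N_1\subseteq N_2\subseteq\cdots$. By the previous paragraph, we may then delete $N$. This proves the claim.

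Thus $\gamma$ is defined on all inclusions and respects their composition. For arbitrary $M$ and $M'$, choose a Markov triple $N$ containing both and put $\gamma(M,M')=\gamma(M',N)^{-1}\gamma(M,N)$. The Markov triples are directed by Lemma \ref{lem:triples}(1), so this is independent of $N$ and satisfies the composition rule. Each step of the definition was forced.
\end{proof}

A graded isomorphism $\varphi$ carries Markov triples to Markov triples. It identifies $A_M$ with $A_{\varphi(M)}$, and $\gamma(M,M')$ with $\gamma(\varphi(M),\varphi(M'))$.

\begin{definition}
The \emph{Wagoner class} of a graded isomorphism $\varphi\colon L(E,D)\to L(F,D')$ is
\[
\wag(\varphi)=\gamma(\varphi(M_0),M_0),
\]
regarded as a class of conjugacies $\Sigma_E\to\Sigma_F$.
\end{definition}

\begin{theorem}\label{thm:w}
For composable graded isomorphisms, $\wag(\varphi'\varphi)=\wag(\varphi')\wag(\varphi)$. Moreover, $K_0^\gr(\varphi)=\wag(\varphi)_*$. In particular, $\wag(\varphi)$ is unital.
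\end{theorem}

\begin{proof}
The first assertion is the identity
\[
\gamma(\varphi'\varphi(M_0),M_0)=\gamma(\varphi'(M_0),M_0)\circ\gamma(\varphi'\varphi(M_0),\varphi'(M_0)).
\]
For the second, choose $n$ and a chain of elementary inclusions from $\varphi(M_0)$ to $M_n$, with matrices $(R_j,S_j)$. Then $\wag(\varphi)=[\sigma^{-n}][R_k,S_k]\cdots[R_1,S_1]$. So $\wag(\varphi)_*$ sends $[a,0]$ to $[aR_1\cdots R_k,n]$. The same holds for $K_0^\gr(\varphi)$, because $R_1\cdots R_k$ is the matrix of $K_0(\varphi(C_0))\to K_0(C_n)$. Both maps are $\Zz[x,x^{-1}]$-linear, and the classes $[a,0]$ generate the module.
\end{proof}

\section{Lifting conjugacies}\label{sec:lifting}

\begin{definition}
A graded isomorphism $\varphi\colon L(E,D)\to L(F,D')$ has \emph{lag at most $m$} if
\[
\varphi(M_0)\subseteq M_0\subseteq\varphi(M_m).
\]
A graded automorphism of $L(E,D)$ is \emph{linear} if it preserves $M_0$ and each simple block of $C_0$. Over $\Cz$, a linear automorphism is \emph{unitary} if it preserves the involution.
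\end{definition}

Linear automorphisms have trivial Wagoner class. We next lift elementary conjugacies.

\begin{lemma}\label{lem:elementary}
Let $(E,D)$ and $(F,D')$ be based graphs. Fix bijections $E^1\cong\sR\sS$ and $F^1\cong\sS\sR$ as in \eqref{eq:elem-conj}, and a range-preserving bijection $D'\cong D\sR$. Consider the homeomorphism
\[
h\colon\Omega(E,D)\to\Omega(F,D'),\qquad i(\rho_1\eta_1)(\rho_2\eta_2)\cdots\longmapsto(i\rho_1)(\eta_1\rho_2)(\eta_2\rho_3)\cdots.
\]
In the path representations, conjugation by $h\times\mathrm{id}$ is a diagonal-preserving graded $*$-isomorphism $\psi\colon L(E,D)\to L(F,D')$. It has lag at most one, and $\wag(\psi)=[R,S]$.
\end{lemma}

\begin{proof}
Conjugation by $h\times\mathrm{id}$ and by its inverse are given by
\begin{equation}\label{eq:psi}
\psi(\mu\nu^*)=\sum_{\rho\in\sR,\ s(\rho)=r(\mu)}(\mu\rho)(\nu\rho)^*,\qquad
\psi^{-1}(\mu\nu^*)=\sum_{\eta\in\sS,\ s(\eta)=r(\mu)}(\mu\eta)(\nu\eta)^*,
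\end{equation}
where the words on the right are regrouped. These formulas prove everything except the last assertion. For $i\in D$, the idempotent $\psi(ii^*)$ has rank $R(r(i),u)$ in the block of $C_0$ indexed by $u\in F^0$. For $q=\psi^{-1}((i\rho)(i\rho)^*)$ and $j\in D$, the space $qX_0\,jj^*$ has a basis consisting of the elements $(i\rho\eta)j^*$. Its dimension is therefore $S(r(\rho),r(j))$. So the inclusion $\psi(M_0)\subseteq M_0$ has matrices $(R,S)$.
\end{proof}

We call such a map $\psi$ an \emph{elementary isomorphism}. A composite of elementary isomorphisms and their inverses is \emph{combinatorial}. By \eqref{eq:psi}, it is given by formulas with integer coefficients that do not depend on $\K$.

The pair $(A,I)$ gives an elementary isomorphism
\[
\kappa\colon L(E,D)\to L(E,DE^1)\qquad\text{with}\qquad\kappa(M_{n+1})=M_n,\quad\wag(\kappa)=[\sigma].
\]
Increasing $n$ by one in Section \ref{sec:sources} conjugates $\varphi$ by $\kappa$, so $\wag(\varphi)$ does not depend on that choice.

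\begin{proposition}\label{prop:lift}
Let $(E,D)$ and $(F,D')$ be based graphs. For every unital conjugacy $g\colon\Sigma_E\to\Sigma_F$ there is a combinatorial isomorphism $\psi\colon L(E,D)\to L(F,D')$ with $\wag(\psi)=[g]$.
\end{proposition}

\begin{proof}
Write $\sigma^mg$ as a composite of $k\geq1$ elementary conjugacies with matrices $(R_j,S_j)$. Since $g$ is unital, $[dR_1\cdots R_k,0]=[d'B^m,0]$. After appending copies of $\sigma$ and increasing $m$, we may assume that $dR_1\cdots R_k=d'B^m$. There is then a range-preserving bijection $D\sR_1\cdots\sR_k\cong D'F^m$. Lemma \ref{lem:elementary} gives a composite of elementary isomorphisms $L(E,D)\to L(F,D'F^m)$ with class $[\sigma^mg]$. Follow it by $\kappa^{-m}$.
\end{proof}

Theorem \ref{thm:w} and Proposition \ref{prop:lift} prove Theorem \ref{thm:main}(1). To compare different lifts, we need coordinates on Markov triples.

A Markov triple $(C,X,Y)$ is \emph{split} if $C$ is a product of matrix algebras over $\K$. We then choose a minimal idempotent $p_v$ in each block, so that $A_M(v,v')=\dim p_vXp_{v'}$. Over $\Cz$, a Markov triple in $L(E,D)$ is \emph{self-adjoint} if $C^*=C$ and $X^*=Y$. In that case $C$ is a $*$-subalgebra of one of the finite-dimensional C*-algebras $C_n$. So the triple is split, and we take the $p_v$ to be projections.

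\begin{lemma}\label{lem:frames}
Let $(C,X,Y)$ be a split Markov triple, let $n\geq0$, and let $q\in X^nY^n$ be an idempotent. There are finite families $z_a\in qX^np_{r(a)}$ and $z_a^\dagger\in p_{r(a)}Y^nq$ with
\[
z_a^\dagger z_b=\delta_{a,b}\,p_{r(a)},\qquad\sum_az_az_a^\dagger=q.
\]
For any such families, the elements with $r(a)=v$ form bases of $qX^np_v$ and $p_vY^nq$. If the triple is self-adjoint and $q$ is a projection, we may take $z_a^\dagger=z_a^*$.
\end{lemma}

\begin{proof}
Multiplication defines a pairing $p_vY^nq\times qX^np_v\to p_vCp_v=\K p_v$. Let $0\neq z\in qX^np_v$. Since $1\in X^nY^n$, the space $Y^nz$ is a nonzero left ideal inside $Cp_v$, so it contains $p_v$. Hence $z$ pairs nontrivially with some element. We may therefore choose a basis $(z_a)$ of each $qX^np_v$ and a dual family $(z_a^\dagger)$. The $z_a$ generate $qX^n$ as a right $C$-module. Thus $(q-\sum z_az_a^\dagger)X^n=0$, which gives the second identity. The two identities imply the assertion about bases.

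In the self-adjoint case, $z^*z'=\langle z,z'\rangle p_v$ defines an inner product on $qX^np_v$, because the path representation is a faithful $*$-representation. Take orthonormal bases.
\end{proof}

We call such a family a \emph{frame} for $qX^n$. Given a split triple $M$, choose a frame $(c_i)_{i\in D}$ for $C=1\cdot X^0$ and a frame $(x_e)_{s(e)=v}$ for each $p_vX$. The index sets form a based graph $(G,D)$ with matrix $A_M$. For $\mu=ie_1\cdots e_n$, put $x_\mu=c_ix_{e_1}\cdots x_{e_n}$ and $x_\mu^\dagger=x_{e_n}^\dagger\cdots x_{e_1}^\dagger c_i^\dagger$.

\begin{lemma}\label{lem:chart}
The formula $\theta(\mu\nu^*)=x_\mu x_\nu^\dagger$ defines a graded isomorphism $\theta\colon L(G,D)\to L$ with $\theta(M_0)=M$. It preserves the involution if the frames satisfy $z^\dagger=z^*$.
\end{lemma}

\begin{proof}
The elements $p_v,x_e,x_e^\dagger$ satisfy the Cuntz--Krieger relations. They define a graded homomorphism $\pi\colon L_\K(G)\to L$, which is injective by graded uniqueness. Then $\theta((a_{ij}))=\sum c_i\pi(a_{ij})c_j^\dagger$ is a homomorphism, and it is injective since $\pi(a_{ij})=c_i^\dagger\theta(a)c_j$. Using $\sum c_ic_i^\dagger=1$ and the bases of Lemma \ref{lem:frames}, we get $\theta(M_0)=M$. Finally, $X$ and $Y$ generate $L$, so $\theta$ is onto.
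\end{proof}

We call $\theta$ a \emph{chart} of $M$.

\begin{proposition}\label{prop:lagone}
Every graded isomorphism $\varphi\colon L(E,D)\to L(F,D')$ of lag at most one has the form $\lambda'\psi\lambda$, with $\psi$ elementary and $\lambda,\lambda'$ linear. If $\K=\Cz$ and $\varphi$ is a $*$-isomorphism, then $\lambda$ and $\lambda'$ can be taken unitary.
\end{proposition}

\begin{proof}
In $L(F,D')$, write $\varphi(M_0)=(C,X,Y)$ and $M_0=(C',X',Y')$. Choose minimal idempotents $p_v\in C$ for $v\in E^0$ and $q_u\in C'$ for $u\in F^0$. Note that $p_v\in C'$ and $q_u\in XY$. Using the first triple, choose frames $(c_i)_{i\in D}$ for $C$ and $(b_\eta)_{s(\eta)=u}$ for each $q_uX$. Using the second, choose a frame $(a_\rho)_{s(\rho)=v}$ for each $p_vC'$. The indices $\rho$ and $\eta$ form edge sets $\sR$ and $\sS$.

The products $a_\rho b_\eta$, with duals $b_\eta^\dagger a_\rho^\dagger$, form frames for the spaces $p_vX$. Similarly, the products $b_\eta a_\rho$ form frames for the spaces $q_uX'$, and the products $c_ia_\rho$ form a frame for $C'$. Counting dimensions, we may choose bijections $E^1\cong\sR\sS$, $F^1\cong\sS\sR$ and $D'\cong D\sR$. Let $\psi$ be the resulting elementary isomorphism.

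Let $\theta$ be the chart of the first triple given by $(c_i)$ and $(a_\rho b_\eta)$. Let $\theta'$ be the chart of the second given by $(c_ia_\rho)$ and $(b_\eta a_\rho)$. Inserting $p_{r(\mu)}=\sum a_\rho a_\rho^\dagger$ in the middle of $x_\mu x_\nu^\dagger$ and comparing with \eqref{eq:psi}, we obtain $\theta=\theta'\psi$. The automorphisms $\lambda=\theta^{-1}\varphi$ and $\lambda'=\theta'$ are linear, and $\varphi=\lambda'\psi\lambda$. For a $*$-isomorphism, choose all frames with $z^\dagger=z^*$.
\end{proof}

We call an isomorphism \emph{tame} if it is a composite of combinatorial isomorphisms and linear automorphisms. The next result gives uniqueness of tame lifts over any field.

\begin{proposition}\label{prop:kernel}
A tame automorphism $\varphi$ of $L(E,D)$ with trivial Wagoner class is a product of automorphisms $\psi^{-1}\lambda\psi$, with $\psi$ combinatorial and $\lambda$ linear. If the linear factors of $\varphi$ are unitary, then each $\lambda$ can be taken unitary.
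\end{proposition}

\begin{proof}
Let $\mathcal N$ be the group generated by the automorphisms $\psi^{-1}\lambda\psi$, with $\lambda$ unitary in the second case. Its elements have trivial Wagoner class. Moving the linear factors of $\varphi$ to the left, we reduce to the case that $\varphi$ is combinatorial.

An expression of a combinatorial isomorphism in terms of elementary ones gives two composites: a homeomorphism $h$ implementing it, and a conjugacy $g$ representing its Wagoner class. They have the following property, which holds for elementary isomorphisms and their inverses and passes to composites.
\begin{enumerate}
\item[$(*)$] There is $n_0$ such that, for all $\omega$ and all $n\geq n_0$, the $n$-th edge of $h(\omega)$ is computed from the edges of $\omega$ by a local rule for $g$.
\end{enumerate}

For $\varphi$ we have $g\in\Simp(E)$, say $g=\prod_jg_j^{-1}\pi_jg_j$. Replacing $g_j$ by $\sigma^mg_j$, we may assume that each $g_j$ is a composite of elementary conjugacies. By Lemma \ref{lem:elementary}, it is then the conjugacy of a combinatorial isomorphism $\psi_j\colon L(E,D)\to L(G_j,D_j)$ for a suitable $D_j$. The edge permutation $\pi_j$ is the conjugacy of an elementary automorphism $\lambda_j$ of $L(G_j,D_j)$ with $R=I$. This automorphism is linear and preserves the involution. Multiplying $\varphi$ by the inverse of $\prod_j\psi_j^{-1}\lambda_j\psi_j\in\mathcal N$, we reduce to the case $g=\mathrm{id}$.

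Now $(*)$ says that $h$ changes no edge in a position $n\geq n_0$. By uniform continuity, for some $n\geq n_0$ we have $h(\mu\omega)=\pi(\mu)\omega$ for a range-preserving map $\pi\colon DE^n\to DE^n$. This map is a permutation because $h$ is bijective. As the path representation is faithful, $\varphi$ is conjugation by the permutation matrix $\sum_\mu\pi(\mu)\mu^*\in C_n$. Hence $\kappa^n\varphi\kappa^{-n}$ is linear and preserves the involution, so $\varphi\in\mathcal N$.
\end{proof}

\begin{remark}\label{rem:aligned}
An isomorphism of lag at most $m\geq1$ gives an aligned module shift equivalence of lag $m$ in the sense of \cite[Section~5]{BDHR}. With the notation of the proof of Proposition \ref{prop:lagone}, take the bimodules $\mathcal G=\bigoplus p_vC'q_u$ and $\mathcal H=\bigoplus q_uX^mp_v$, and identify $\K E^1$ and $\K F^1$ with $\bigoplus p_vXp_{v'}$ and $\bigoplus q_uX'q_{u'}$. Since products of frames are frames, multiplication gives isomorphisms
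\begin{align*}
\mathcal G\otimes\mathcal H&\cong\bigoplus p_vX^mp_{v'}\cong(\K E^1)^{\otimes m},&
\K E^1\otimes\mathcal G&\cong\bigoplus p_vX'q_u\cong\mathcal G\otimes\K F^1,\\
\mathcal H\otimes\mathcal G&\cong\bigoplus q_uX'^mq_{u'}\cong(\K F^1)^{\otimes m},&
\K F^1\otimes\mathcal H&\cong\bigoplus q_uX^{m+1}p_v\cong\mathcal H\otimes\K E^1.
\end{align*}
The associator relations hold because multiplication is associative. By Lemma \ref{lem:triples}(1), every graded isomorphism has finite lag after composition with a power of $\kappa$.
\end{remark}

\section{Isomorphisms of large lag}\label{sec:lag}

Fix $m\geq1$ and put $\ell=m+2$. Let $W$ be the graph consisting of a cycle of length $\ell$, together with loops $x$ and $y$ at two consecutive vertices $v$ and $w$. This graph is primitive. Write the cycle as $ab$, where $a$ is the edge from $v$ to $w$ and $b$ is the path of length $\ell-1$ from $w$ to $v$. Write $b=fb'$, where $f$ is an edge. Throughout this section, $L=L_\K(W)$. Note that $b'b'^*=r(f)$.

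\begin{lemma}\label{lem:cohn}
Put
\[
g=x^{\ell-1}b^*-ay^*,\qquad h=-a(y^*)^{\ell-1}+\sum_{j=1}^{\ell-1}x^jb^*(y^*)^{j-1}.
\]
There is a graded automorphism $\chi$ of $L$ given by
\begin{equation}\label{eq:chi}
a\mapsto a+xg,\qquad x^*\mapsto x^*-ga^*,\qquad y\mapsto y-bh,\qquad f^*\mapsto f^*+b'hy^*
\end{equation}
and fixing all other vertices, edges and ghost edges.
\end{lemma}

\begin{proof}
The formulas \eqref{eq:chi} define an endomorphism for arbitrary $g,h\in vLw$. Indeed, at each of $v$ and $w$ they multiply the row of outgoing edges on the right by a unipotent triangular matrix, and the column of ghost edges on the left by its inverse. This endomorphism sends $b^*$ to $b^*+hy^*$.

Let the polynomial ring $\K[\xi,\zeta]$ act on $vLw$ by $\xi\cdot u=xu$ and $\zeta\cdot u=uy^*$. Suppose that $T$ is a $2\times2$ matrix over this ring whose first row is $(1,0)$ modulo $\xi$ and whose second row is $(0,1)$ modulo $\zeta$. Then
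\[
T\begin{pmatrix}a\\b^*\end{pmatrix}=\begin{pmatrix}a+xg\\b^*+hy^*\end{pmatrix}
\]
for unique $g,h\in vLw$. The corresponding endomorphism $\chi_T$ fixes $x$ and $y^*$, so it is $\K[\xi,\zeta]$-linear on $vLw$. The elements in the statement come from
\[
T=\begin{pmatrix}1-\xi\zeta&\xi^\ell\\-\zeta^\ell&1+\xi\zeta+\dots+(\xi\zeta)^{\ell-1}\end{pmatrix}.
\]
This matrix has determinant $1$, and $T^{-1}$ satisfies the same congruences.

By linearity, both composites of $\chi_T$ and $\chi_{T^{-1}}$ fix $a$ and $b^*$, and hence $f^*=b'b^*$. They fix $x^*$ because $xx^*=v-aa^*$, and they fix $y$ because $yy^*=w-bb^*$. So both composites are the identity. Finally, $g$ and $h$ have degrees $0$ and $2-\ell$, so $\chi=\chi_T$ is graded.
\end{proof}

We detect $\chi$ with a trace, which is an explicit form of the degree-one part of the Hochschild homology computed in \cite{AC}. For $u\in L_1$, put $\Theta(u)=\sum_{e\in W^1}e^*ue$. If $|\nu|\geq1$, then $\Theta$ either kills $\mu\nu^*$ or deletes a common first edge of $\mu$ and $\nu$. It fixes $x$ and $y$ and kills the other edges. So the sequence $\Theta^n(u)$ is eventually constant, and its final value defines a linear map
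\[
\tau\colon L_1\to\K x\oplus\K y.
\]

\begin{lemma}\label{lem:trace}
We have $\tau(uu')=\tau(u'u)$ for homogeneous $u,u'$ whose degrees add up to $1$. Moreover, $\tau$ vanishes on nilpotent elements of $L_1$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to move one generator at a time. For a vertex $p$ we have $\Theta(pu)=\Theta(up)$. For an edge $e$ we have $\Theta(eu)=r(e)ue$ and $\Theta(ue^*)=e^*u\,r(e)$. Since $\tau\Theta=\tau$, these identities prove the assertion.

Now let $u\in L_1$ with $u^n=0$. Leavitt path algebras are graded von Neumann regular \cite{HazratReg}, so each $u^jL$ is a graded direct summand of $L$. Choose graded right ideals $I_j$ with $u^jL=I_j\oplus u^{j+1}L$ for $0\leq j<n$. Then $I_j=\varepsilon_jL$ for orthogonal idempotents $\varepsilon_j\in L_0$ with sum $1$. Since $u\varepsilon_j\in u^{j+1}L$, we have $\varepsilon_ju\varepsilon_j=0$. Hence $\tau(u)=\sum_j\tau(\varepsilon_ju\varepsilon_j)=0$.
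\end{proof}

Let $M=(C,X,Y)$ be a split Markov triple in $L$, with a chosen chart. By Proposition \ref{prop:gamma}, the shift of its graph is conjugate to $\Sigma_W$. So this graph has exactly two loops, and every closed path of positive length less than $\ell$ is a power of one of them. Since $\ell\geq3$, the loops lie at different vertices. Thus, for $1\leq n\leq m+1$, the space $p_tX^np_t$ is zero unless the vertex $t$ carries a loop. In that case it is spanned by $z^n$, where $z$ is the frame element of the loop. Let $\Lambda(M)$ be the set of subspaces $\K\tau(z)$, as $z$ ranges over the two loops.

\begin{lemma}\label{lem:lines}
If $M\subseteq M'\subseteq M^{(m)}$ are split Markov triples in $L$, then $\Lambda(M)=\Lambda(M')$ for any choice of charts.
\end{lemma}

\begin{proof}
Write $M'=(C',X',Y')$, with minimal idempotents $q_u$. We have $C'X^m=X^m$ and $Y^mC'=Y^m$. Let $z$ be a loop of $M$ at the vertex $t$, and choose a frame $(c_\rho)$ for $p_tC'$. The orthogonal idempotents $c_\rho c_\rho^\dagger$ have sum $p_t$ and act on the line $p_tX^mp_t=\K z^m$. So one frame element $c\in p_tC'q_u$ satisfies $cc^\dagger z^m=z^m$. Put
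\[
d=c^\dagger z^m\in q_uX^mp_t,\qquad d^\dagger=(z^\dagger)^mc\in p_tY^mq_u.
\]
Then $d^\dagger d=p_t$, so $dc\in q_uX'^mq_u$ and $dzc\in q_uX'^{m+1}q_u$ are nonzero. Hence $u$ carries a loop $z'$, and these two elements are nonzero multiples of $z'^m$ and $z'^{m+1}$. It follows that $dzc=\alpha\,dcz'$ with $\alpha\in\K^\times$. Multiplying by $d^\dagger$ gives
\[
zc=\alpha\,cz'.
\]

Let $Q=p_t-cc^\dagger$. Then $Qzc=0$, so $Qz=QzQ$. Therefore $(Qz)^m=Qz^m=0$. By Lemma \ref{lem:trace},
\[
\tau(z)=\tau(c^\dagger zc)+\tau(Qz)=\alpha\,\tau(z').
\]

It remains to see that the other loop of $M$ leads to the other loop of $M'$. Let it lie at $t_1\neq t$, and let $c_1,d_1$ be the corresponding elements. If it also led to $z'$, then $d_1c_1$ would be a nonzero multiple of $dc$. This is impossible, because $d^\dagger d_1\in p_tCp_{t_1}=0$, while $d^\dagger dc=c\neq0$.
\end{proof}

\begin{theorem}\label{thm:wild}
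The automorphism $\chi$ is not a composite of isomorphisms of lag at most $m$ and their inverses, whichever based graphs are used as intermediate steps. In particular, it is not tame.
\end{theorem}

\begin{proof}
Suppose that it is such a composite, and transport the triples $M_0$ of the intermediate algebras to $L$. We obtain a sequence of split Markov triples from $\chi(M_0)$ to $M_0$ in which Lemma \ref{lem:lines} applies to each consecutive pair, in one order or the other. Using $\chi$ and the identity as charts at the two ends, we get $\K\tau(\chi(y))\in\{\K x,\K y\}$. However, $y^*b=0$ gives $hb=x$, so
\[
\tau(\chi(y))=y-\tau(bh)=y-\tau(hb)=y-x.
\]
This is a contradiction.
\end{proof}

This proves Theorem \ref{thm:main}(3). For $m=1$, the graph $W$ has just three vertices and five edges.

\section{Unital conjugacy and isotopy}\label{sec:isotopy}

We now take $\K=\Cz$. In the presence of the involution, the algebras in Lemma \ref{lem:triples}(3) are semisimple. This gives a decomposition theorem with a bound on the number of factors.

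\begin{proposition}\label{prop:decomp}
Let $\varphi\colon L(E,D)\to L(F,D')$ be a graded $*$-isomorphism. Choose $n$ with $\varphi(M_0)\subseteq M_n$, and let $k$ be the dimension of $C_n\subseteq L(F,D')$. Then
\begin{equation}\label{eq:decomp}
\varphi=\kappa^{-n}\lambda_k\psi_k\lambda_{k-1}\cdots\lambda_1\psi_1\lambda_0,
\end{equation}
where the $\psi_j$ are elementary and the $\lambda_j$ are unitary linear automorphisms. The sequence $(\psi_1,\dots,\psi_k)$ can be taken from a finite set that depends only on $(E,D)$, $(F,D')$ and $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:triples}(3), the triples $N_j=\varphi(M_j)\cap M_n$, $0\leq j\leq k$, form a chain of elementary inclusions from $\varphi(M_0)$ to $M_n$. They are self-adjoint. By Lemma \ref{lem:chart}, there are graded $*$-isomorphisms $\theta_j\colon L(G_j,D_j)\to L(F,D')$ with $\theta_j(M_0)=N_j$. We may take $\theta_0=\varphi$ and $\theta_k=\kappa^{-n}$. Each $\theta_j^{-1}\theta_{j-1}$ has lag at most one, so Proposition \ref{prop:lagone} gives \eqref{eq:decomp}.

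Since $N_j\subseteq M_n$, we have $|G_j^0|\leq|D_j|\leq\dim C_n$ and $|G_j^1|\leq\dim X_n$. The edge sets defining each $\psi_j$ satisfy $|\sR|\leq|\sR\sS|$ and $|\sS|\leq|\sS\sR|$, so their sizes are also at most $\dim X_n$. Labelling all intermediate sets by initial segments of $\Nz$ leaves only finitely many possibilities.
\end{proof}

\begin{lemma}\label{lem:unitary}
The unitary linear automorphisms of $L(E,D)$ can be written as $\lambda_U$, where $U$ ranges over the compact path-connected space
\[
\mathcal U(E,D)=\prod_{v}\mathrm U(d_v)\times\prod_{v,w}\mathrm U(A(v,w)).
\]
For each $a$, the map $U\mapsto\lambda_U(a)$ is continuous with values in a finite-dimensional subspace.
\end{lemma}

\begin{proof}
A unitary linear automorphism agrees on $C_0$ with conjugation by a unitary of $C_0$. These unitaries form the first factor. After removing this conjugation, the automorphism fixes $C_0$ pointwise. It is then determined by its restrictions to the inner product spaces $p_vX_0p_w$, which are unitary operators. Conversely, any such operators give new orthonormal frames, and hence an automorphism by Lemma \ref{lem:chart}. For fixed $a$, the element $\lambda_U(a)$ is a polynomial in the entries of $U$ and their complex conjugates.
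\end{proof}

\begin{theorem}\label{thm:isotopy}
Two graded $*$-isomorphisms $L(E,D)\to L(F,D')$ are isotopic if and only if they have the same Wagoner class.
\end{theorem}

\begin{proof}
Isotopy is an equivalence relation, and it is preserved by composition with a fixed graded $*$-isomorphism on either side. Suppose that $\wag(\varphi)=\wag(\varphi')$. By Propositions \ref{prop:decomp} and \ref{prop:kernel}, the automorphism $\varphi^{-1}\varphi'$ is a product of conjugates of unitary linear automorphisms by combinatorial isomorphisms. Each factor is isotopic to the identity by Lemma \ref{lem:unitary}. So $\varphi$ and $\varphi'$ are isotopic.

Conversely, let $(\varphi_t)$ be an isotopy. The components of $M_0$ are finite-dimensional, so there is a single $n$ with $\varphi_t(M_0)\subseteq M_n$ for all $t$. Fix one of the finitely many sequences $(\psi_1,\dots,\psi_k)$ in Proposition \ref{prop:decomp}. Consider the set of
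\[
(t,U_0,\dots,U_k)\in[0,1]\times\prod_j\mathcal U(G_j,D_j)
\quad\text{such that}\quad
\varphi_t=\kappa^{-n}\lambda_{U_k}\psi_k\cdots\psi_1\lambda_{U_0}.
\]
On each element of $L(E,D)$, both sides are continuous functions with values in a finite-dimensional space. So this set is compact, and its projection to $[0,1]$ is closed. On that projection, $\wag(\varphi_t)$ has the constant value $[\sigma^{-n}]\wag(\psi_k)\cdots\wag(\psi_1)$.

These finitely many closed sets cover $[0,1]$. Hence $t\mapsto\wag(\varphi_t)$ has finitely many level sets, all closed. Since $[0,1]$ is connected, it is constant.
\end{proof}

Together with Propositions \ref{prop:lift} and \ref{prop:decomp}, this proves Theorem \ref{thm:main}(2).

\begin{corollary}
Let $E$ be a finite graph with no sinks. The group of isotopy classes of graded $*$-automorphisms of $L_\Cz(E)$ that act trivially on $K_0^\gr$ is isomorphic to $\Inert(E)/\Simp(E)$. This group is nontrivial for some primitive graphs.
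\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:main}(1) and (2). Kim, Roush and Wagoner \cite{KRW} constructed a mixing subshift of finite type with an inert automorphism that is not a product of automorphisms of finite order. Simple automorphisms have finite order, so the second assertion follows.
\end{proof}

We can now strengthen the theorem of Brix, Dor-On, Hazrat and Ruiz.

\begin{corollary}\label{cor:aligned}
Let $E$ and $F$ be finite graphs with no sinks that are unitally aligned module shift equivalent over some field. Let $\alpha\colon G_A\to G_B$ be the resulting pointed isomorphism. Then the following hold.
\begin{enumerate}[\upshape(1)]
\item The map $\alpha$ is induced by a conjugacy $\Sigma_E\to\Sigma_F$.
\item Over every field $\K$, it is induced by a diagonal-preserving graded $*$-isomorphism $L_\K(E)\to L_\K(F)$, given by formulas that do not depend on $\K$.
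\item The isotopy classes of graded $*$-isomorphisms $L_\Cz(E)\to L_\Cz(F)$ inducing $\alpha$ form a torsor under $\Inert(E)/\Simp(E)$. Each class contains an isomorphism as in \textup{(2)}.
\end{enumerate}
The same conclusions hold for any $\alpha$ that is induced by a graded isomorphism over some field.
\end{corollary}

\begin{proof}
By \cite[Corollary~5.7]{BDHR}, $\alpha$ is induced by a graded isomorphism over the given field, and we use nothing else about it. Theorem \ref{thm:w} gives (1), and Proposition \ref{prop:lift} gives (2). By Theorem \ref{thm:main}(2), the isotopy classes in (3) correspond to the classes of conjugacies inducing $\alpha$. The group $\Inert(E)/\Simp(E)$ acts freely and transitively on these by precomposition. Proposition \ref{prop:lift} provides a combinatorial isomorphism in each class.
\end{proof}

\end{document}
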